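\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\operatorname{rev}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{Increasing Charged Maps and Simple Maps\\ via Slit-Slide-Sew Bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bettinelli's growth bijections for quadrangulations with a boundary to planar maps whose cycle lengths are constrained. We first treat maps with arbitrary face degrees, any number of which may be odd, in which every cycle is at least as long as the charge it encloses. We then treat simple bipartite maps; in particular, a uniform simple quadrangulation with a boundary can be grown in either of its two parameters. For bipartite maps of girth at least~$2b$, degrees can be transferred between faces for every~$b$, whereas a growth identity with affine factors exists only for $b\le 2$.
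\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps are often counted by product formulas. The numbers of maps of two consecutive sizes then satisfy a simple identity, and one may look for a bijection between marked maps that explains it. Such a bijection is also a sampling device: choosing the marks uniformly, applying the bijection and forgetting the new marks turns a uniform map into a larger uniform map. The model is R\'emy's algorithm for trees~\cite{Rem}. Bettinelli~\cite{Bet14} found its counterpart for quadrangulations with a boundary. He slits the map along geodesics and sews it back with a shift of one edge. We call such an operation along a path a \emph{slide}.

This method meets two obstacles. The count of the marks uses the fact that half of the edges around a face point toward any given vertex, which fails in the presence of odd faces. Moreover, a slide may shorten cycles, and thus create multiple edges. Our aim is to get past both obstacles. We obtain growth bijections for maps with any number of odd faces, under a condition on cycle lengths that is void in the classical cases, and for simple bipartite maps. We also determine the girths for which growth identities of this kind exist.

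We replace geodesics with directed paths in an orientation prescribed by charges placed on the faces. These paths account for the way in which they wind around the faces, and this controls the lengths of the cycles after the slide. In the proofs, we describe the slit map independently of the way it will be sewn, so that the two directions of a bijection rest on a single statement.

The closest earlier work is~\cite{Bet20}, which extends~\cite{Bet14} to maps with at most two odd faces. We borrow from it the idea of splitting a growth step into two transfers of one degree; local transfers go back to Cori~\cite{Cor}. Slides have also been applied to constellations~\cite{BK}, to quadratic recurrences~\cite{Lou,Sch}, and to bipolar orientations and Schnyder woods~\cite{BFL}, where they already follow extremal directed paths. Caraceni and Stauffer~\cite{CS} construct local couplings, rather than bijections, for $2p$-angulations and simple triangulations. Cycle constraints given by charges appear in the work of Bernardi and Fusy~\cite{BF14}. Our contribution is the bijections and the limit of their range, not the counting formulas: maps of given girth are counted in~\cite{BF12,BG,BGM}, and the formula for charged maps can also be obtained from the blossoming trees of~\cite{AP}.

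\section{Setting and statement of the results}

A \emph{map} is a connected graph, with loops and multiple edges allowed, embedded in the oriented sphere and considered up to orientation-preserving homeomorphism. A \emph{half-edge}~$h$ is an oriented edge. It has an origin~$h^-$, an end~$h^+$ and a reverse~$\rev(h)$, and it is \emph{incident} to the face on its left. A \emph{path} is a sequence of consecutive half-edges; it is \emph{self-avoiding} if it repeats no vertex. A \emph{cycle} is a nonempty closed path with no other repeated vertex, and not of the form $(h,\rev(h))$. It has a left side and a right side, and we write~$|C|$ for its length. The \emph{girth} is the least length of a cycle, and a map is \emph{simple} if its girth is at least~$3$.

A map of \emph{type} $\ba=(a_1,\dots,a_r)$ has faces $f_1,\dots,f_r$ of degrees $a_1,\dots,a_r\ge1$. The half-edges incident to each face are numbered along its contour; in other words, each face is rooted. A \emph{slot} of a face of degree~$d$ is one of the $d+1$ positions where an item can be inserted in this list, and it determines a corner. The numbers of edges and vertices are
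$$E=\tfrac12(a_1+\dots+a_r),\qquad V=E-r+2.$$
We write $\be_j$ for the $j$-th basis vector, $(\ba,d)$ for $\ba$ with $d$ appended, and $[d]=\{1,\dots,d\}$.

\begin{defi}
A \emph{charge} for~$\ba$ is a vector $\tau\in\mathbb Z^r$ with sum~$2$ such that
$$k_j^+=\frac{a_j+\tau_j}2-1\qquad\text{and}\qquad k_j^-=\frac{a_j-\tau_j}2$$
are nonnegative integers for all~$j$. We let $\cM(\ba,\tau)$ be the set of maps of type~$\ba$ in which the length of every cycle is at least the total charge of the faces on its left, and $M(\ba,\tau)$ its cardinality.
\end{defi}

The following facts will be used freely.
\begin{itemize}
\item The length of a cycle has the parity of the total degree on its left, hence of the total charge on its left.
\item The condition on cycles is void if $\tau=2\be_i$ or $\tau=\be_i+\be_j$. We thus recover all the maps with at most two odd faces.
\item More generally, if two faces have charges $k\ge1$ and $2-k$ and the others have charge~$0$, the condition says that the cycles separating these two faces have length at least~$k$.
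\end{itemize}

\paragraph{Charged maps.} For $r\ge2$, $\eps\in\{+,-\}$ and $k_1^\eps\ge1$, Theorem~\ref{thmtr} proves with one slide the transfer identity
\begin{equation}\label{tr}
k_1^\eps\,(a_2+1)\,M(\ba,\tau)=a_1\,(k_2^\eps+1)\,M(\ba-\be_1+\be_2,\ \tau-\eps\be_1+\eps\be_2).
\end{equation}
Theorem~\ref{thmgr} proves, with two slides each, the growth identities
\begin{align}
(a_1+1)(a_1+2)\,E\;M(\ba,\tau)&=(k_1^++1)(k_1^-+1)(V+1)\,M(\ba+2\be_1,\tau),\label{pp}\\
24\,E(E+1)\,M(\ba,\tau)&=2\,(V+1)\,M\big((\ba,4),(\tau,0)\big).\label{nn}
\end{align}
For $\ba=(2p,4,\dots,4)$ and $\tau=2\be_1$, these are the two identities of~\cite{Bet14} on quadrangulations. The charges $2\be_i$ and $\be_i+\be_j$ give the transfer identities of~\cite{Bet20}. As a by-product, we obtain
\begin{equation}\label{formula}
M(\ba,\tau)=\frac{(E-1)!}{V!}\prod_{j=1}^r w(a_j,\tau_j),\qquad w(d,t)=\frac{d!}{\big(\frac{d+t}2-1\big)!\,\big(\frac{d-t}2\big)!},
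\end{equation}
which is Tutte's formula~\cite{Tut} when the condition on cycles is void.

\paragraph{Girth.} Suppose that all the $a_j$ are even, and let $M_b(\ba)$ be the number of maps of type~$\ba$ with girth at least~$2b$. For every $b\ge1$, if $a_1=2q$ and $a_2=2p$ with $q>b$ and $p\ge b$, Theorem~\ref{thmgirth} proves with two slides that
\begin{multline}\label{trb}
(2p+1)(2p+2)(q-b)(q+b-1)\,M_b(\ba)\\=(p+1-b)(p+b)(2q-1)(2q)\,M_b(\ba-2\be_1+2\be_2).
\end{multline}
The case $b=2$ is that of simple bipartite maps. If $a_1=2p\ge4$ and $K=2E-V$, Theorem~\ref{thms} proves bijectively that
\begin{align}
(2p+1)(2p+2)\,K\,M_2(\ba)&=(p-1)(p+2)(E+1)\,M_2(\ba+2\be_1),\label{pps}\\
4\,K(K+1)(K+2)\,M_2(\ba)&=(E+1)(E+2)\,M_2(\ba,4).\label{nns}
\end{align}
In particular, let $\Q^{\rm s}_{n,p}$ be the set of rooted simple quadrangulations with $n$ internal faces and a boundary of length $2p\ge4$, which need not be a simple curve. We obtain the analogues of both main theorems of~\cite{Bet14}:
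\begin{align*}
(2p+1)(2p+2)(3n+p-1)\,|\Q^{\rm s}_{n,p}|&=(p-1)(p+2)(2n+p+1)\,|\Q^{\rm s}_{n,p+1}|,\\
(3n+p-1)(3n+p)(3n+p+1)\,|\Q^{\rm s}_{n,p}|&=(n+1)(2n+p+1)(2n+p+2)\,|\Q^{\rm s}_{n+1,p}|.
\end{align*}
Finally, Theorem~\ref{thmno} shows that no identity of the form~\eqref{pps} holds when $b\ge3$.

\bigskip
Two limitations should be noted. For simple maps, we bound the number of slides on average but not in the worst case. Also, we do not treat maps with four or more odd faces and no condition on cycles, such as general triangulations.

Section~\ref{secor} translates charges into orientations. Sections~\ref{sectr} and~\ref{secgr} deal with charged maps, and Sections~\ref{secgirth} and~\ref{secs} with the girth.

\section{Orienting a map}\label{secor}

An \emph{orientation} declares one half-edge of each edge \emph{positive} and the other \emph{negative}. A path is \emph{directed} if its half-edges are positive. The \emph{profile} of the orientation is the vector~$\lambda$, where $\lambda_j$ counts the positive half-edges incident to~$f_j$. The next lemma is classical (see~\cite{Pro}), and we recall its proof.

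\begin{lem}\label{lemor}
Let $\lambda\in\mathbb Z^r$ have sum~$E$. For a cycle~$C$, set
$$\kappa(C)=\frac12\Big(|C|-\sum_{f_j\text{ left of }C}(2\lambda_j-a_j)\Big).$$
\begin{enumerate}[(i)]
\item In every orientation with profile~$\lambda$, the cycle $C$ has $\kappa(C)$ negative half-edges. In particular, the directed cycles depend only on~$\lambda$.
\item Such an orientation exists if and only if $\kappa\ge0$ on all cycles. For each vertex~$v$, exactly one of them, denoted by~$O_v$, then contains a directed path from every vertex to~$v$. A path ending at~$v$ that is directed in some orientation with profile~$\lambda$ is directed in~$O_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Call \emph{weighting} an integer function~$\omega$ on half-edges that satisfies $\omega(h)+\omega(\rev(h))=1$ and sums to~$\lambda_j$ around each~$f_j$. Orientations with profile~$\lambda$ are the weightings with values in $\{0,1\}$. Weightings exist: start from any orientation and move units between faces along dual paths. By planarity, two weightings differ by a \emph{gradient} $h\mapsto\varphi(h^-)-\varphi(h^+)$.

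Give each half-edge the cost $1-\omega(h)$. Summing $2\omega-1$ over the faces to the left of~$C$ shows that $C$ costs $\kappa(C)$. This proves~(i) and the necessity in~(ii). If $\kappa\ge0$, no closed path has negative cost, so the least cost $\delta(u)$ of a path from~$u$ to~$v$ is finite. The weighting $\omega(h)+\delta(h^-)-\delta(h^+)$ is at most~$1$, hence is an orientation. It does not depend on~$\omega$, and it equals~$\omega$ if $\omega$ is an orientation in which every vertex can reach~$v$. Its directed paths to~$v$ are the paths of least cost. The claims follow.
\end{proof}

Symmetrically, $O^v$ is the orientation with profile~$\lambda$ in which every vertex can be reached from~$v$. A corner may stand for its vertex in this notation.

\begin{lem}\label{lemch}
Fix $s\in[r]$. For a map $\m$ of type~$\ba$, the following are equivalent:
\begin{itemize}
\item $\m\in\cM(\ba,\tau)$;
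\item $\m$ has an orientation with profile $\lambda_j=k_j^++1-\mathbf 1_{j=s}$ and no directed cycle with $f_s$ on its left;
\item $\m$ has an orientation with profile $\lambda_j=k_j^-+\mathbf 1_{j=s}$ and no directed cycle with $f_s$ on its right.
\end{itemize}
\end{lem}

\begin{proof}
For the first profile, the integer $\kappa(C)$ is half the difference between $|C|$ and the charge to the left of~$C$, plus~$1$ if $f_s$ is to the left of~$C$. Lemma~\ref{lemor} gives the first equivalence. Reversing all the edges gives the second one.
\end{proof}

\section{Transferring a half-edge between two faces}\label{sectr}

\subsection{Slitting along a leftmost path}\label{secslit}

Fix a profile~$\lambda$, a corner~$x$ of a face~$g$, and a target~$y$, which is either a corner of a face $f\neq g$ or a vertex. We order lexicographically the self-avoiding paths from~$x$ to~$y$ that are directed in~$O_y$. The possible steps are ranked clockwise, starting from the previous step (from~$x$ for the first step). The smallest path is called \emph{leftmost}.

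Slitting $\m$ along a self-avoiding directed path~$P$ from~$x$ to~$y$ produces a map~$D$. The slit, the face~$g$ and the face~$f$ (if any) merge into its \emph{outer face}. The path is doubled into a \emph{left bank}~$L$ and a \emph{right bank}~$R$, with vertices $L_0,L_1,\dots$ and $R_0,R_1,\dots$ The outer face lies to the right of~$L$ and to the left of~$R$. The banks are disjoint, except that they share~$y$ when $y$ is a vertex. We use the following terms in~$D$.
\begin{itemize}
\item A cycle is \emph{clockwise} if the outer face is on its left.
\item A \emph{bypass} is a self-avoiding directed path from $L_i$ to $L_j$, with $i<j$, that has no edge and no other vertex on~$L$.
\item A \emph{crossing} is a directed path from a vertex of~$L$ to a vertex of~$R$. If $y$ is a vertex, a crossing is not allowed to end at~$y$.
\end{itemize}
Two orientations with profile~$\lambda$ that make~$P$ directed differ by the gradient of a function that is constant on~$P$. They thus have the same bypasses and crossings.

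\begin{lem}\label{lemslit}
The following are equivalent:
\begin{enumerate}[(a)]
\item $P$ is the leftmost path, and no directed cycle of~$\m$ has $g$ on its left;
\item $D$ has no clockwise directed cycle, no bypass and no crossing.
\end{enumerate}
\end{lem}

\begin{proof}
We use the orientation~$O_y$. Call \emph{arc} a nonempty directed path with both ends on~$P$, with no edge and no other vertex on~$P$, and self-avoiding except that its ends may coincide. In~$D$, each end of an arc lies on a bank. If $y$ is a vertex, an arc with an end at~$y$ is regarded as having both ends on the same bank. The \emph{closure} of an arc is the cycle obtained by adding the part of~$P$ between its ends. The closure of an arc from~$L$ to~$R$ crosses the slit once and has $g$ on its left. The closure of an arc from~$R$ to~$L$ has $g$ on its right.

Assume~(a). An arc leaving~$L$ and ending further along~$P$ would yield a path smaller than~$P$. An arc from $L_i$ to $R_j$ with $j\le i$ would close up into a directed cycle with~$g$ on its left. If $y$ is a vertex, so would an arc from~$y$ to another vertex of~$R$, since its closure uses an edge of~$R$. There is thus no crossing and no bypass. A directed cycle of~$D$ then cannot meet both $L$ and $R\setminus L$. It is therefore a cycle of~$\m$, and it is not clockwise.

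Assume~(b). A path smaller than~$P$ would contain an arc leaving~$L$ and ending further along~$P$, that is, a bypass or a crossing. So $P$ is leftmost. We claim that the closure of every arc has $g$ on its right. This was noted for arcs from~$R$ to~$L$. An arc that returns to its bank at the same or an earlier vertex closes up into a directed cycle of~$D$, which is not clockwise. The closure of a forward arc from~$R$ to~$R$ uses an edge of~$R$ backward, so it has the outer face on its right. The other kinds of arcs do not exist, and the claim follows.

A directed cycle of~$\m$ that avoids~$P$ is a cycle of~$D$, so it has~$g$ on its right. A directed cycle that meets~$P$ is, as a $1$-chain, the sum of the closures of its arcs, because $P$ supports no nonzero closed chain. Normalize winding numbers to vanish at~$g$. Those of the closures are nonnegative, hence so are those of the cycle, which thus has~$g$ on its right.
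\end{proof}

\subsection{Strips and their two sewings}\label{secstrip}

We now take $g=f_1$ and $f=f_2$, and we fix $\ba$, $\lambda$ and a sign~$\eps$. For the moment, the half-edges of $g$ and~$f$ are not numbered. We compare two sets.
\begin{itemize}
\item The set $X^\eps$ consists of the triples $(\m,h,y)$ of the following form. The map $\m$ has type~$\ba$ and an orientation with profile~$\lambda$. No directed cycle has $g$ on its left (if $\eps=+$), or $f$ on its right (if $\eps=-$). Moreover, $y$ is a corner of~$f$, and $h$ is incident to~$g$ and positive in~$O_y$.
\item The set $\tilde X^\eps$ consists of the triples $(\m',h',x)$ of the following form. The map $\m'$ has type $\ba-\be_1+\be_2$ and an orientation with the same profile~$\lambda$. No directed cycle has $f$ on its left (if $\eps=+$), or $g$ on its right (if $\eps=-$). Moreover, $x$ is a corner of~$g$, and $h'$ is incident to~$f$ and positive in~$O^x$.
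\end{itemize}

A \emph{strip} is a map with faces $f_3,\dots,f_r$ and an outer face whose contour is divided into four consecutive paths $R$, $F$, $\rev(L)$, $G$. We require that
$$|R|=|L|+1,\qquad |F|=a_2,\qquad |G|=a_1-1,$$
and that $L$ be self-avoiding and share no vertex with~$R$. The path $R$ need not be self-avoiding. There are two ways of sewing $L$ onto~$R$ across the outer face.
\begin{itemize}
\item The \emph{first sewing} matches $L_i$ with $R_{i+1}$. Then $F$ is the contour of a face~$f$, starting at a corner~$y$. The first half-edge~$h$ of~$R$ and the path~$G$ bound a face~$g$.
\item The \emph{second sewing} matches $L_i$ with $R_i$. Then $G$ is the contour of~$g$, starting at a corner~$x$. The last half-edge~$h'$ of~$R$ and the path~$F$ bound~$f$.
\end{itemize}
Passing from one sewing to the other is a slide.

A \emph{$t$-orientation} of a strip has $\lambda_j$ positive half-edges around~$f_j$ for $j\ge3$, makes $L$ and~$R$ directed, and has $t$ positive half-edges on~$F$. It then has $\lambda_1+\lambda_2-1-t$ positive half-edges on~$G$. We thus get the profile~$\lambda$ from $t=\lambda_2$ in the first sewing, and from $t=\lambda_2-1$ in the second one. By Lemma~\ref{lemor}(i), the directed cycles and the bypasses are the same in all the $t$-orientations, whatever~$t$.

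\begin{defi}
A strip is \emph{$\eps$-good} if it has both a $\lambda_2$-orientation and a $(\lambda_2-1)$-orientation, has no bypass, and
\begin{itemize}
\item for $\eps=+$, none of its directed cycles is clockwise;
\item for $\eps=-$, all its directed cycles are clockwise and avoid~$L$.
\end{itemize}
\end{defi}

\begin{lem}\label{lemshift}
A strip equipped with a $\lambda_2$-orientation has a $(\lambda_2-1)$-orientation if and only if it has no crossing.
\end{lem}

\begin{proof}
Suppose that the set $Z$ of vertices reachable from~$L$ avoids~$R$. All the edges between~$Z$ and its complement point into~$Z$. Reversing them adds the gradient of~$\mathbf 1_Z$ to the orientation. This preserves the banks and the profile, and decreases~$t$ by~$1$, since $F$ goes from~$R$ to~$L$.

Conversely, a $(\lambda_2-1)$-orientation is obtained by adding the gradient of a function~$\varphi$ that is constant on each bank, with $\varphi(L)=\varphi(R)+1$. This gradient is nonpositive on the positive half-edges of the $\lambda_2$-orientation, so $\varphi$ is nondecreasing along its directed paths. There is thus no crossing.
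\end{proof}

\subsection{Both sewings are one-to-one}

\begin{prop}\label{propsew}
The first sewing is a bijection from $\eps$-good strips onto $X^\eps$. The second sewing is a bijection from $\eps$-good strips onto~$\tilde X^\eps$.
\end{prop}

\begin{proof}
Reflect a strip and reverse all its edges. This preserves the profile and the clockwise directed cycles, and exchanges $F$ with~$G$. It maps good strips to good strips, with the roles of $g$ and~$f$ exchanged, and it exchanges the two sewings. It is thus enough to study the first sewing.

\paragraph{Case $\eps=+$.}
Let $(\m,h,y)\in X^+$. Slit along the leftmost path~$P$ from the corner following~$h$ to~$y$, and prefix~$h$ to the right bank. Property~(b) of Lemma~\ref{lemslit} holds. A directed path from~$L$ to~$h^-$, even an empty one, would be extended by~$h$ into a crossing. We thus have a strip with a $\lambda_2$-orientation and no crossing, and it is good by Lemma~\ref{lemshift}.

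Conversely, take a good strip. Its bank~$R$ is self-avoiding, since a repeated vertex would yield a clockwise directed cycle. The first sewing gives a map~$\m$ with an orientation of profile~$\lambda$ in which $h$ and the seam~$P$ form a directed path to~$y$. By Lemma~\ref{lemor}, this path is directed in~$O_y$. By Lemmas~\ref{lemshift} and~\ref{lemslit}, the triple $(\m,h,y)$ is in~$X^+$ and $P$ is its leftmost path. The two constructions are thus mutually inverse.

\paragraph{Case $\eps=-$.}
Let $(\m,h,y)\in X^-$, oriented by~$O_y$. Given a positive half-edge~$e$, turn clockwise around~$e^+$, starting from~$e$, until you meet either an outgoing positive half-edge or the corner~$y$. We call what is met the \emph{successor} of~$e$, and the angle swept its \emph{sector}. Half-edges with distinct successors have disjoint sectors, and neither lies in the sector of the other.

We claim that, starting from~$h$ and taking successors, we reach~$y$. Otherwise, we end up going around a closed path~$W$ whose half-edges are cyclically permuted by the successor function. Then $W$ is the contour of a face~$U$ of the submap formed by its edges, and no positive half-edge leaves~$W$ into~$U$. As the vertex of~$y$ can be reached from~$W$, and as $y$ is in no sector of~$W$, the face~$f$ lies in another face~$U'$ of this submap. The contour of~$U'$ consists of reverses of half-edges of~$W$. Extracting a cycle from it and reversing this cycle, we find a directed cycle with~$f$ on its right. This contradiction proves the claim.

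The successors of~$h$ thus form a path~$P$ to~$y$, and $h$ and the half-edges of~$P$ are all distinct. We slit along~$P$ by detaching their disjoint sectors, which become the vertices of~$L$, and we prefix~$h$ to the right bank. In the resulting strip, the only positive half-edges starting on~$L$ are those of~$L$. There is thus no bypass, no crossing and no directed cycle meeting~$L$. The directed cycles of the strip are then cycles of~$\m$, so they are clockwise. The strip is good by Lemma~\ref{lemshift}.

Conversely, apply the first sewing to a good strip. As before, $h$ and the seam~$P$ are directed in~$O_y$, which thus lifts to a $\lambda_2$-orientation. Suppose that a positive half-edge starts on~$L$ without belonging to~$L$. In~$\m$, it extends into a directed path to~$y$. Stopping this path when it first returns to~$P$, we find in the strip a crossing, a bypass, or a directed cycle meeting~$L$. This is impossible, so $P$ is the path of successors of~$h$.

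Finally, consider a curve from~$g$ to~$f$ running just to the left of~$P$. All the edges that cross it do so from left to right. A directed cycle of~$\m$ that crosses it thus has $g$ on its right and $f$ on its left. A directed cycle that does not cross it is a cycle of the strip, so it also has $f$ on its left. Hence $(\m,h,y)\in X^-$.
\end{proof}

\begin{thm}\label{thmtr}
Passing from the first to the second sewing is a bijection that proves~\eqref{tr} with one slide.
\end{thm}

\begin{proof}
For $\eps=+$, take $\lambda=(k_1^+,k_2^++1,\dots,k_r^++1)$. By Lemma~\ref{lemch}, applied with $s=1$ before the slide and $s=2$ after it, the maps in $X^+$ and~$\tilde X^+$ are those counted in~\eqref{tr}. For $\eps=-$, take $\lambda=(k_1^-,k_2^-+1,k_3^-,\dots,k_r^-)$, with $s=2$ before and $s=1$ after. In both cases, there are $k_1^\eps$ choices for~$h$ and $k_2^\eps+1$ choices for~$h'$.

It remains to restore the numberings. Given~$h$, a numbering of~$g$ amounts to the rank $i\in[a_1]$ of~$h$. Given~$y$, a numbering of~$f$ together with a slot at~$y$ amounts to the rank $j\in[a_2+1]$ of this slot. After the slide, we use $i$ as the rank of a slot at~$x$, and $j$ as the rank of~$h'$.
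\end{proof}

\section{Adding an edge or a face}\label{secgr}

\subsection{Trading a vertex for a face of degree one}

\begin{prop}\label{propv}
If $k_1^+\ge1$, one slide gives a bijection proving
\begin{equation}\label{vx}
k_1^+\,V\,M(\ba,\tau)=a_1\,M\big((\ba-\be_1,1),(\tau-\be_1,1)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $g=f_1$ and $\lambda=(k_1^+,k_2^++1,\dots,k_r^++1)$. The left-hand side counts triples $(\m,h,v)$, where $v$ is a vertex and $h$ is incident to~$g$ and positive in~$O_v$. The right-hand side counts maps~$\m'$ with a slot of~$g$. Numberings are handled as above, so we replace the slot with a corner~$x$. By Lemma~\ref{lemch}, the maps $\m$ and~$\m'$ are those with no directed cycle having $g$ on its left, for the profiles $\lambda$ and $(\lambda-\be_1,1)$.

We use strips with inner faces $f_2,\dots,f_r$, in which $F$ is empty and the banks are self-avoiding and meet only at their common end~$v$. We require an orientation that has profile~$\lambda$ on the inner faces, makes both banks directed, and has no clockwise directed cycle, no bypass and no crossing. Here a crossing may not end at~$v$. These properties do not depend on the chosen orientation, since two choices differ by the gradient of a function that is constant on $L\cup R$.

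The first sewing gives a triple $(\m,h,v)$. Conversely, slit along the leftmost path from the corner following~$h$ to~$v$, and prefix~$h$ to the right bank. Lemma~\ref{lemslit} with $y=v$ shows that these constructions are mutually inverse. Indeed, prefixing~$h$ does not affect its property~(b): a directed path from~$L$ to~$h^-$, followed by~$h$, is a crossing or contains a clockwise directed cycle.

The second sewing turns the last half-edge of~$R$ into a positive loop, incident to a new face~$f$ of degree~$1$. Conversely, slit along the leftmost path from~$x$ to the corner of~$f$, and append the loop to the right bank. Lemma~\ref{lemslit}, with this corner as target, shows that these constructions are mutually inverse.
\end{proof}

\subsection{The growth bijections}

\begin{thm}\label{thmgr}
Each of the identities~\eqref{pp} and~\eqref{nn} is realized by a bijection made of two slides, up to doubling edges.
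\end{thm}

\begin{proof}
Doubling a marked edge creates an unnumbered face of degree~$2$, to which we give the charge~$0$. This does not affect the condition on cycles, so it is a bijection. The new face has $k^-=1$. Apply Proposition~\ref{propsew} with $\eps=-$ to transfer one of its half-edges to~$f_1$. This gives
$$(a_1+1)\,E\;M(\ba,\tau)=(k_1^-+1)\,M\big((\ba+\be_1,1),(\tau-\be_1,1)\big).$$
The inverse of the bijection of Proposition~\ref{propv} then removes the face of degree~$1$:
$$(a_1+2)\,M\big((\ba+\be_1,1),(\tau-\be_1,1)\big)=(k_1^++1)(V+1)\,M(\ba+2\be_1,\tau).$$
The composition proves~\eqref{pp}. For~\eqref{nn}, double an edge and number the new face, in one of $2E$ ways, then apply~\eqref{pp} to this face.
\end{proof}

Formula~\eqref{formula} follows. Its right-hand side satisfies \eqref{tr}, \eqref{vx} and~\eqref{pp}. The first identity reduces all the faces but one to degree~$1$, and the second one removes them. The third one leads to the map with a single edge and a single face, for which both sides equal~$1$.

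\section{Prescribing the girth}\label{secgirth}

Consider a map with two special faces, or with a special face and a special vertex. A cycle is \emph{separating} if it has one special element strictly on each side. The \emph{cover} of the map is its lift to the universal cover of the sphere punctured at the two special elements. If one of them is a vertex, we put a single vertex above it. The \emph{essential girth} is the girth of the cover.

With two special faces, the girth is at least~$2b$ if and only if the essential girth and the lengths of the separating cycles are all at least~$2b$. Indeed, nonseparating cycles lift to cycles. Conversely, a cycle of the cover projects to a closed path without backtracking, which contains a cycle.

The next lemma adapts the observation of Bouttier and Guitter~\cite{BG} that gluing along geodesics creates no short cycles.

\begin{lem}\label{lemcover}
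Suppose that $\lambda_j=a_j/2$ for all the faces that are not special. Let $D$ be obtained by slitting along a self-avoiding directed path~$P$ between the special elements. Then the essential girth equals the girth of~$D$.
\end{lem}

\begin{proof}
The cover is a chain of copies $D_k$ of~$D$, $k\in\mathbb Z$, where $D_k$ and $D_{k+1}$ are glued along a lift~$P_k$ of~$P$. It is simply connected, and each finite face has as many positive as negative half-edges. There is thus a function on its vertices that increases by~$1$ along every positive half-edge. It follows that each $P_k$ is a geodesic of the cover.

Every cycle of~$D$ is a cycle of the cover. Conversely, let $C$ be a cycle of the cover that is not contained in one copy. Let $k$ be the least index such that $C$ has an edge in $D_k\setminus P_k$. Since $P_k$ separates the cover, this edge belongs to a subpath of~$C$ in~$D_k$ that meets $P_k$ exactly at its two distinct ends. Replacing the rest of~$C$ with the segment of~$P_k$ between these ends gives a cycle of~$D_k$ of length at most~$|C|$.
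\end{proof}

When the faces that are not special have charge~$0$, the lemma applies to both sewings in Proposition~\ref{propsew} with $\eps=+$, and in Proposition~\ref{propv}. These slides therefore preserve the essential girth.

\begin{thm}\label{thmgirth}
For every $b\ge1$, identity~\eqref{trb} is realized by a bijection made of two slides.
\end{thm}

\begin{proof}
The special faces are $f_1$ and~$f_2$. Let $N$ be the number of maps of type $\ba-\be_1+\be_2$ with essential girth at least~$2b$ and separating cycles of length at least $2b+1$. Apply~\eqref{tr} with $\eps=+$ and $(\tau_1,\tau_2)=(2-2b,2b)$ to the maps with essential girth at least~$2b$. We get
$$(q-b)(2p+1)\,M_b(\ba)=2q\,(p+b)\,N.$$
Starting from the type $\ba-2\be_1+2\be_2$ and exchanging the roles of the two faces, we get
$$(p+1-b)(2q-1)\,M_b(\ba-2\be_1+2\be_2)=(2p+2)(q+b-1)\,N.$$
We compose the first bijection with the inverse of the second one.
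\end{proof}

\section{Growing simple maps}\label{secs}

The bijection of Theorem~\ref{thmgr} starts by doubling an edge, and it does not preserve simplicity. We go instead through maps that are \emph{essentially simple}, meaning that their cover has no multiple edges. In this section, the special elements are $f=f_1$ and an extra face or vertex~$g$. The other faces have fixed even degrees, so the cover is bipartite, and being essentially simple means having essential girth at least~$4$.

We use the following sets of essentially simple maps, in which $f$ has degree $d\equiv k \pmod 2$.
\begin{itemize}
\item In $\cN_k(d)$, $k\ge1$, the face $g$ has degree~$k$ and separating cycles have length at least~$k$.
\item In $\cS_k(d)$, $k\ge1$, the face $g$ is unnumbered, its contour is a cycle of length~$k$, and all the other separating cycles are longer.
\item In $\cS_0(d)$, the element $g$ is a marked vertex. Being essentially simple then means that every $2$-cycle is separating, and in particular avoids~$g$.
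\end{itemize}
Collapsing~$g$ identifies $\cS_2(d)$ with the set of simple maps carrying a marked edge.

\subsection{Lengthening two faces at once}

\begin{lem}\label{lemstrict}
For $k\in\{0,1\}$, one slide gives a bijection
$$\cS_k(d)\times[d+1]\longrightarrow \cS_{k+1}(d+1)\times\big[\tfrac{d+k}2+1\big].$$
\end{lem}

\begin{proof}
On $\cS_k(d)$, for any~$k$, we use the profile equal to $0$ on~$g$, to $(d+k)/2$ on~$f$, and to $a_j/2$ on the other faces. By Lemma~\ref{lemor}, the directed cycles are the separating cycles of length~$k$ with $g$ on their right. Let $\Gamma$ be the reversed contour of~$g$, or the vertex~$g$ if $k=0$. Apart from essential simplicity, membership in $\cS_k(d)$ is equivalent to the existence of an orientation with this profile such that:
\begin{enumerate}[(i)]
\item $\Gamma$ is a cycle (a vertex if $k=0$), and no other positive half-edge starts on it;
\item every vertex outside $\Gamma$ has an outgoing positive half-edge;
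\item there is no directed cycle other than~$\Gamma$.
\end{enumerate}
This orientation is $O_z$ for any vertex $z$ of~$\Gamma$. From a corner of~$f$, we may always take the leftmost outgoing half-edge until we reach~$\Gamma$. This gives a self-avoiding path, possibly empty, which we call the \emph{descent} from the corner.

Take a map in $\cS_k(d)$ with a slot of~$f$, and let $P$ be the descent from the slot. Insert in the slot a pendant edge~$h$, directed toward the origin of~$P$. Slit along~$P$, from the corner to the right of~$h$ up to~$g$, and prefix~$h$ to the left bank. Sew the banks so that their origins match. The face~$f$ gains the positive half-edge~$h$, and the last edge of the left bank becomes an edge of~$\Gamma$.

Conversely, take a map in $\cS_{k+1}(d+1)$ with one of the $(d+k)/2+1$ positive half-edges~$h$ incident to~$f$. Slit along the descent from the corner preceding~$h$ up to~$g$, and extend the left bank with the next edge of~$\Gamma$. This bank starts with~$h$, because $h$ is either the first step of the descent or, by~(i), an edge of~$\Gamma$. The origin of this bank is a leaf. Sew the banks so that their ends match, and delete the pendant edge, which leaves a slot.

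In both constructions, the only positive half-edges starting on the left bank belong to this bank or to~$\Gamma$. Hence (i) and~(ii) hold after sewing, and the seam is the descent used by the other construction. A directed cycle is separating with $g$ on its right, so it must leave the seam through the left bank. It then meets~$\Gamma$, and equals~$\Gamma$ by~(i). This proves~(iii). Essential simplicity is preserved by Lemma~\ref{lemcover}, and the rank of the slot is the rank of~$h$.
\end{proof}

\subsection{Trading a half-edge for a vertex}

Let $a_1=2p\ge4$ and $\cP=\cS_0(2p)$. Let $\cH$ be the set of simple maps of type~$\ba$ with a marked half-edge. The numberings order all the half-edges of a map. Let $\cK\subset\cH$ be the subset where the marked half-edge is not the first one among those with the same origin. Then
$$|\cK|=(2E-V)\,M_2(\ba),$$
and $\cH\setminus\cK$ is identified with the set of simple maps in~$\cP$.

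\begin{prop}\label{propk}
There is an explicit bijection $\cP\times[p-1]\to\cK\times[p+1]$ that uses at most $12$ slides on average.
\end{prop}

\begin{proof}
We first construct a bijection
$$T:\ \cP\times[p]\times[2]\longrightarrow(\cP\sqcup\cK)\times[p+1]$$
in four reversible steps.

\paragraph{Step 1.} Proposition~\ref{propv} turns an element of $\cP\times[p]$ into a map of $\cN_1(2p-1)$ with a slot of~$f$.

\paragraph{Step 2.} In this map, every loop is separating, by parity. Two loops at the same vertex would lift to a double edge, so the loops are disjoint and nested. We cut along the loop closest to~$f$. The outer part belongs to $\cS_1(2p-1)$ and the inner part to $\cN_1(1)$, the faces $f_2,\dots,f_r$ being shared between them.

Conversely, gluing two such parts gives an essentially simple map. Indeed, a double edge of its cover with one edge in each part would come from two loops at the gluing vertex, and each part has only the gluing loop there.

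\paragraph{Step 3.} Lemma~\ref{lemstrict} turns the outer part and its slot into an integer in $[p+1]$ and a simple map with a marked edge~$e$. The unused element of $[2]$ designates a slot in the outer face of the inner part. The inverse of Proposition~\ref{propv} then turns the inner part into a map $\n\in\cS_0(2)$, with a marked vertex~$v$.

\paragraph{Step 4.} We substitute $\n$ for~$e$, matching the first outer half-edge of~$\n$ with the first half-edge of~$e$. If $\n$ is a single edge, we obtain a simple map with a marked edge and one of its ends, that is, an element of~$\cH$. Otherwise, the outer contour of~$\n$ is a $2$-cycle. All the $2$-cycles of the new map lie in~$\n$, so we obtain a nonsimple element of~$\cP$.

Every nonsimple element of~$\cP$ arises exactly once in this way. It has no three parallel edges, since two of them would form a nonseparating cycle. Two of its $2$-cycles thus share at most one vertex, and they are nested since they are separating. Collapsing the inside of the one closest to~$f$ leaves a simple map and recovers $e$ and~$\n$.

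\medskip
The nonsimple elements of~$\cP$ and the elements of~$\cH$ together form $\cP\sqcup\cK$. This defines~$T$, which uses three slides.

We conclude with an iteration in the manner of Garsia and Milne~\cite{GM}. Identify $[p]\times[2]$ with $[2p]$, which contains $[p+1]$. Start from an element of $\cP\times\{p+2,\dots,2p\}$ and apply~$T$ until the result lies in $\cK\times[p+1]$. As $T$ is injective and the starting points are not in its image, the trajectories are finite and disjoint. By running $T$ backward, we see that every element of $\cK\times[p+1]$ ends a trajectory. The $(p-1)|\cP|$ trajectories use at most $2p\,|\cP|$ applications of~$T$ in total. The average number of applications is thus at most $2p/(p-1)\le4$.
\end{proof}

\subsection{Adding an edge or a quadrangle}

\begin{thm}\label{thms}
Identity~\eqref{pps} is realized by a bijection that uses at most $14$ slides on average. After multiplying both sides by a factor that depends only on~$p$, identity~\eqref{nns} is realized by a bijection that uses at most $44$ slides on average.
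\end{thm}

\begin{proof}
Write $[2p+2]=[p+1]\times[2]$. The inverse of Proposition~\ref{propk} and two applications of Lemma~\ref{lemstrict} give
\begin{align*}
\cK\times[2p+2]\times[2p+1]&\simeq \cS_0(2p)\times[2p+1]\times[2]\times[p-1]\\
&\simeq \cS_1(2p+1)\times[2p+2]\times[p-1]\\
&\simeq \cS_2(2p+2)\times[p+2]\times[p-1].
\end{align*}
The last set has cardinality $(p-1)(p+2)(E+1)M_2(\ba+2\be_1)$, which proves~\eqref{pps}.

For~\eqref{nns}, we apply this bijection twice, each time increasing $K$ and~$E$ by~$1$. We then apply the inverse of Proposition~\ref{propk} once more. Altogether,
$$(E+1)(E+2)\,|\cS_0(2p+4)|=\frac{4\,(2p+1)(2p+3)}{p\,(p-1)}\,K(K+1)(K+2)\,M_2(\ba).$$
Next, Proposition~\ref{propv} gives $|\cS_0(2p+4)|=2\,|\cN_1(2p+3)|$. For $k=1,2,3$ and $d=2p+4-k$, we apply~\eqref{tr} with $\eps=+$, the charge $2-k$ on~$f$ and the charge $k$ on~$g$. It gives
$$\tfrac{d-k}2\,(k+1)\,|\cN_k(d)|=d\,k\,|\cN_{k+1}(d-1)|.$$
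These four slides show that
$$|\cN_4(2p)|=\frac{p\,(p-1)}{(2p+1)(2p+3)}\,|\cS_0(2p+4)|.$$
Since $\cN_4(2p)$ is the set of simple maps of type $(\ba,4)$, identity~\eqref{nns} follows. Every stage is a bijection, so it receives a uniform input and the averages add up to at most $14+14+12+4$.
\end{proof}

Starting from the two rooted trees with two edges, \eqref{pps} and~\eqref{nns} reach every type with even degrees at least~$4$. They thus sample uniform simple bipartite maps of any such type, and they recover the formula of Bernardi and Fusy~\cite{BF12}:
$$M_2(\ba)=\frac{(E+r-3)!}{E!}\prod_{j=1}^r w(a_j,4).$$

\subsection{Larger girths}

In all our identities, the marks are counted by products of affine functions of the face degrees. No such identity adds an edge to bipartite maps of girth at least~$2b$ when $b\ge3$, even for maps with five faces.

\begin{thm}\label{thmno}
Let $b\ge3$ and $\mu(p)=M_b(2p,2b,2b,2b,2b)$. There are no nonzero polynomials $U$, $W$ with only real roots such that $U(p)\,\mu(p)=W(p)\,\mu(p+1)$ for all large~$p$.
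\end{thm}

\begin{proof}
Set
$$A=\frac{(b-1)(b-2)}2,\qquad B=\frac{(b-1)(b-2)^2(b-3)}{12},\qquad \pi_k(m)=\frac1{k!^2}\prod_{i=0}^{k-1}\big(m^2-(b+i)^2\big).$$
We use \cite[Theorem~1.1]{BGM} with irreducibility parameter $b-1$. For $m\ge b$, it states that the number of maps of girth at least~$2b$, without vertices of degree~$1$, and with five labeled unrooted faces of degrees $2m,2b,2b,2b,2b$, is
$$2\,[u^2]\ \Big(\sum_{k\ge0}\pi_k(m)\,u^k\Big)\,(1+u)^{4(2b-1)}\,(1-Au+Bu^2)^{-3}.$$
A map counted by~$\mu(p)$ is obtained from a unique such map by grafting trees in the first face and rooting all the faces. By the classical count of forests, this can be done in $(2b)^4c_m$ ways, where $c_m=2m\binom{2p}{p-m}$.

Put $z=m^2-b^2+b$ and $G_j(m)=w(2p,2m)\,(z-m)^j$, with $G_j(p+1)=0$. For $j=0,1,2$, the difference $G_j(m)-G_j(m+1)$ is respectively
$$c_m,\qquad c_m\,(z-p),\qquad c_m\,(z^2+m^2-2pz).$$
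Moreover, $G_1(b)=G_2(b)=0$, $\pi_1=z-b$ and $4\pi_2=(z-b)(z-3b-1)$. Summing the three differences over $b\le m\le p$ yields
$$\sum_{m=b}^p c_m\,\pi_k(m)=w(2p,2b)\binom{p-b}k\qquad(k=0,1,2).$$
Therefore $\mu(p)=(2b)^4\,w(2p,2b)\,Q(p+7b-4)$, where
$$Q(N)=2\,[u^2]\,(1+u)^N(1-Au+Bu^2)^{-3}=N^2+(6A-1)N+12A^2-6B.$$
Since $24B\le8A^2$ and $A\ge1$, the discriminant $1-12A-12A^2+24B$ of~$Q$ is negative. The two roots of~$Q$ have the same real part, so $Q(N)$ and $Q(N+1)$ are coprime. As $w(2p+2,2b)/w(2p,2b)$ has only real zeros and poles, the rational function $\mu(p+1)/\mu(p)$ has a nonreal pole. It cannot equal $U/W$.
\end{proof}

\section{Interpretation through spanning trees}

By Lemma~\ref{lemch} and duality, the charges~$\tau$ for which a given map lies in $\cM(\ba,\tau)$ correspond to the outdegree sequences of the orientations of its dual in which every vertex can be reached from~$f_1$. These sequences are known to be as numerous as the spanning trees~\cite{Ber}. Every map, whatever its number of odd faces, thus belongs to at least one of the families grown in Section~\ref{secgr}. Summing~\eqref{formula} over~$\tau$, and using $\sum_j k_j^+=V-1$, gives back the classical number
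$$\frac{(E-1)!}{V!}\binom{2E-r}{V-1}\prod_{j=1}^r a_j$$
of maps of type~$\ba$ carrying a spanning tree.

\end{document}
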